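\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\C{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cD}{\overline{\Delta}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Fibers of Oka manifolds and covering homotopies]{Fibers of Oka manifolds \\ and holomorphic covering homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
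We consider holomorphic fiber bundles with no condition on the fiber or on the structure group.
We prove that the total space of such a bundle is Oka if and only if both the base and the fiber are Oka.
This solves a problem of Forstneri\v{c} and L\'arusson.
The proof rests on a covering homotopy theorem for holomorphic maps from Stein manifolds which holds for every holomorphic fiber bundle.
It follows also that every bundle over a convex domain has a holomorphic section, and that the Kobayashi--Royden pseudometric of every bundle is given by the product formula.
\end{abstract}

\maketitle

\section{Introduction}

A complex manifold $Y$ is called \emph{Oka} if, for every compact convex set $K\subset\C^m$, the entire maps $\C^m\to Y$ are uniformly dense on $K$ among the maps to $Y$ which are holomorphic near $K$.
Complex Lie groups and their homogeneous spaces are the classical examples.
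The general theory is presented in the survey \cite{FL2011} and in the book \cite{Forstneric2017}.

Many further examples come from fiber bundles.
By a \emph{holomorphic fiber bundle} $\pi:E\to B$ with fiber $Y\neq\emptyset$ we mean a holomorphic map such that $B$ is covered by open sets $U$ over which there is a biholomorphism $(\pi,\rho):\pi^{-1}(U)\to U\times Y$.
If $Y$ is Oka, then $E$ is Oka precisely when $B$ is \cite[Theorem 5.6.5]{Forstneric2017}.
Forstneri\v{c} and L\'arusson asked whether the Oka property of $E$ alone forces both $B$ and $Y$ to be Oka \cite[Problem K]{FL2011}.

When the structure group is a complex Lie group, for instance when $Y$ is compact, the answer follows from Grauert's theorem \cite{Grauert1958}, since pullbacks of $E$ to convex domains are then trivial.
This argument is not available in general: Demailly constructed nontrivial bundles with fiber $\C^2$ over the disc and over the plane \cite{Demailly1978}.
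Recently An, Du, Guo, Wang and Xie proved that the Oka property descends along surjective holomorphic maps \cite{ADGWX2026}, which answers the question for the base.
To our knowledge, the question for the fiber has remained open.
Our main theorem settles it.

\begin{theorem}
\label{theorem:main}
Let $\pi:E\to B$ be a holomorphic fiber bundle with fiber $Y$.
Then $E$ is Oka if and only if $B$ and $Y$ are Oka.
\end{theorem}

We deduce it from the following covering homotopy theorem.
Note that $Y$ is an arbitrary complex manifold here.

\begin{theorem}
\label{theorem:lifting}
Let $\pi:E\to B$ be a holomorphic fiber bundle with fiber $Y$, let $S$ be a Stein manifold, and let $g$ be a holomorphic map to $B$ from a neighborhood of $S\times[0,1]$ in $S\times\C$.
Then every holomorphic lift $f_0:S\to E$ of $g(\cdot,0)$ extends to a homotopy of holomorphic maps $f_s:S\to E$ $(s\in[0,1])$ with $\pi\circ f_s=g(\cdot,s)$.

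Assume further that $K\subset S$ is a compact $\cO(S)$-convex set and that $(\pi,\rho)$ is a trivialization over an open set containing $g(K\times[0,1])$.
Let $z_0\in K$ and $d\geq 0$.
Then we can arrange that every $\rho\circ f_s$ is as close as desired to $\rho\circ f_0$ on $K$ and has the same $d$-jet at $z_0$.
\end{theorem}

Both theorems are proved in Section \ref{section:theorems}.
The plan resembles Kusakabe's construction of non-elliptic Oka manifolds \cite{Kusakabe2020}.
His manifolds carry no global dominating spray.
Nevertheless, fiber preserving automorphisms with coefficients obtained by Runge approximation make them flexible piece by piece, and his localization principle \cite{Kusakabe2021} assembles the pieces along one holomorphic map at a time.
In our problem, the missing global object is a trivialization of the bundle.
Over a small piece of the base, we use the fiber preserving automorphisms supplied by all holomorphic families in $\Aut Y$, again with Runge coefficients, and we assemble the pieces along one section.
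The point is that these automorphisms need not make $Y$ flexible in every direction.
They move points exactly in the directions in which two local trivializations can disagree, and in the other directions the bundle behaves like a flat one.

Several other ingredients are borrowed.
Composed sprays go back to Gromov \cite{Gromov1989}, and the gluing over small bumps follows \cite{Forstneric2017,HL1998}.
Replacing a flow by a long product of automorphisms is the basic device of Anders\'en--Lempert theory \cite{AL1992,FR1993}.
Lemma \ref{lemma:normal} is a holomorphic relative of the bisubmersions of Androulidakis and Skandalis \cite{AS2009}.

Section \ref{section:corollaries} contains three applications.
The first was known for Lie structure groups \cite{Grauert1958} and for Oka fibers \cite[Theorem 5.4.4]{Forstneric2017}.

\begin{corollary}
\label{corollary:section}
A holomorphic fiber bundle over a convex domain in $\C^m$ has a global holomorphic section through each point of its total space.
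\end{corollary}

Next, let $\Delta$ be the unit disc.
The \emph{Kobayashi--Royden pseudometric} $k_M(v)$ of a tangent vector $v$ to $M$ is the infimum of all $\lambda>0$ for which there is a holomorphic disc $f:\Delta\to M$ with $f'(0)=v/\lambda$.
Royden showed that bundles with hyperbolic fiber are flat \cite{Royden1974}, and this gives the following formula for such bundles.
We obtain it for all bundles.

\begin{corollary}
\label{corollary:Kobayashi}
Let $(\pi,\rho)$ be any local trivialization of a holomorphic fiber bundle $\pi:E\to B$ with fiber $Y$.
Then
\[
k_E(v)=\max\{k_B(\der\pi(v)),\,k_Y(\der\rho(v))\}
\]
for all tangent vectors $v$ to its domain.
\end{corollary}

A manifold $M$ is \emph{dominable at $x$} if some holomorphic map $\C^m\to M$ sends $0$ to $x$ and is a submersion at $0$.

\begin{corollary}
\label{corollary:dominable}
In the same situation, $E$ is dominable at a point $x$ of the domain of $\rho$ if and only if $B$ is dominable at $\pi(x)$ and $Y$ is dominable at $\rho(x)$.
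\end{corollary}

Finally, holomorphic local triviality cannot be weakened in Theorem \ref{theorem:main}.
It does not suffice to have it over a Zariski open set: the function $z_1^3+z_2^3$ on $\C^2$ is a holomorphic fiber bundle over $\C^*$ with hyperbolic fiber.
Tame sets, as used in \cite{Kusakabe2020}, show that smooth triviality does not suffice either.

\begin{proposition}
\label{proposition:example}
There are an Oka domain $E\subset\C^3$ and a surjective holomorphic submersion $E\to\C$ which is a trivial smooth fiber bundle and has a non-Oka fiber.
\end{proposition}

\section{Proofs of the Theorems}
\label{section:theorems}

Manifolds are second countable and may be disconnected.
We measure distances by complete Riemannian metrics, and ``near $K$'' means ``on an open neighborhood of $K$''.
Parameters $t\in\C^N$ are rows and systems of vector fields $V=(V_1,\ldots,V_N)$ are columns, so that $tV=\sum_kt_kV_k$.

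Besides Cartan's Theorems A and B and the Oka--Weil theorem, we use the following facts.
\begin{enumerate}[(F1)]
\item A subsheaf of a coherent sheaf which is generated by a family of global sections is generated near each compact set by finitely many of them, and hence is coherent \cite{GR1984}.
\item The sections of a coherent subsheaf of a locally free sheaf are closed under locally uniform convergence \cite{GR1984}.
\item A Stein submanifold of a complex manifold has a Stein open neighborhood \cite{Siu1976}.
\item On a relatively compact, smoothly bounded, strongly pseudoconvex open subset of a Stein manifold, the equation $\bar\partial u=\alpha$ for bounded closed $(0,1)$-forms $\alpha$ has a linear solution operator which is bounded in the sup norms \cite{HL1984}.
\end{enumerate}

A \emph{holomorphic family of automorphisms} of $Y$ over a complex manifold $T$ is a holomorphic map $(t,y)\mapsto\gamma_t(y)$ from $T\times Y$ to $Y$ with $\gamma_t\in\Aut Y$ for all $t$.
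The inverses $\gamma_t^{-1}$ form such a family too.
Let $\fv$ be the set of vector fields $\partial_t\gamma_t|_{t=0}$ on $Y$, where $\gamma$ runs through the families over discs about $0\in\C$ with $\gamma_0=\id$.
Composing, rescaling and conjugating families shows that $\fv$ is a complex vector space invariant under $\Aut Y$.
Its elements are not assumed to be complete.

\begin{definition}
For a holomorphic map $f:T\to Y$, let $\cF_f\subset\cO(f^*\T Y)$ be the subsheaf generated by the sections $V(f)=V\circ f$ with $V\in\fv$, and put $\cF=\cF_{\id}$.
We call $f$ \emph{leafwise along} a holomorphic vector field $\xi$ on $T$ if $\xi f=\der f(\xi)$ is a section of $\cF_f$.
\end{definition}

These sheaves are coherent by (F1).
Given a compact subset of $Y$, we can choose $V_1,\ldots,V_N\in\fv$ which generate $\cF$ near it.
Composing families which define them, we get a family $\Gamma_t$ over a polydisc about $0\in\C^N$ such that
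\[
\Gamma_0=\id,\qquad\partial_{t_k}\Gamma_t|_{t=0}=V_k.
\]
We call $(V,\Gamma)$ a \emph{generating system} near that compact set.
Let $\pr:T\times Y\to Y$ denote the projection.

\begin{lemma}
\label{lemma:slices}
Let $\Theta$ be a holomorphic section of $\pr^*\T Y$ with $\Theta(t,\cdot)\in\fv$ for all $t\in T$.
Then $\Theta$ is a section of $\cF_\pr$.
If $T$ is a polydisc about $0$ and $\Theta(0,\cdot)=0$, then $\Theta=\sum_jt_j\Theta_j$ with sections $\Theta_j$ of $\cF_\pr$.
\end{lemma}

\begin{proof}
We may assume that $T$ is a polydisc about $0$.
The Taylor coefficients of $\Theta$ in $t$ are Cauchy integrals, hence locally uniform limits of elements of $\fv$.
By (F2) they are sections of $\cF$.
A second use of (F2) shows that the sum of the Taylor series is a section of $\cF_\pr$.
For the last assertion, collect the monomials whose first variable is $t_j$, divide them by $t_j$, and argue in the same way.
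\end{proof}

\begin{lemma}
\label{lemma:invariance}
Let $\gamma$ be a holomorphic family of automorphisms over $T$, let $f:T\to Y$ be holomorphic, and put $h(t)=\gamma_t(f(t))$.
Then the differentials $\der\gamma_t$ map $\cF_f$ onto $\cF_h$, and $\xi h-\der\gamma_t(\xi f)$ is a section of $\cF_h$ for every holomorphic vector field $\xi$ on $T$.
In particular, $f$ is leafwise along $\xi$ if and only if $h$ is.
\end{lemma}

\begin{proof}
For each $t$ and each $V\in\fv$, the fields $(\gamma_t)_*V$ and $(\xi\gamma)_t\circ\gamma_t^{-1}$ belong to $\fv$.
By Lemma \ref{lemma:slices} they define sections of $\cF_\pr$.
Their values at $(t,h(t))$ are $\der\gamma_t(V(f))$ and $\xi h-\der\gamma_t(\xi f)$, which are therefore sections of $\cF_h$.
The same applies to the family $\gamma^{-1}$.
\end{proof}

Let $W$ be the total space of a holomorphic fiber bundle with fiber $Y$.
Applying Lemma \ref{lemma:invariance} to the transition maps has three consequences.
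\begin{itemize}
\item The sheaves $\cF_\pr$ of the local trivializations patch to a coherent sheaf $\cF_W$ of vertical vector fields on $W$.
\item The horizontal lifts of a vector field on the base, taken in two trivializations, differ by a section of $\cF_W$.
\item We may call a map into $W$ leafwise along $\xi$ if its $Y$-component is so in local trivializations. This does not depend on the trivializations.
\end{itemize}

The rank of $\cF$ may jump, so the inverse function theorem does not apply to $t\mapsto\Gamma_t(y)$.
The next lemma replaces it.

\begin{lemma}
\label{lemma:normal}
Let $C$ be a compact set with a basis of Stein neighborhoods in a complex manifold $X$, let $f$ be a holomorphic map to $Y$ defined near $C$, and let $(V,\Gamma)$ be a generating system near $f(C)$.
Let $F(x,e,p)$ be a holomorphic map to $Y$, defined near $C\times\{0\}\subset X\times\C^N\times\C^l$ and leafwise along $\partial_{p_1},\ldots,\partial_{p_l}$.
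Assume that
\[
F(x,e,0)=\Gamma_e(f(x)),\qquad\partial_pF(x,0,0)=c(x)V(f(x))
\]
for a holomorphic $l\times N$ matrix $c$ near $C$.
Then there is a holomorphic map $G$ to $\C^N$, defined near $C\times\{0\}$, such that
\[
F(x,e,p)=\Gamma_{G(x,e,p)}(f(x)),\qquad G(x,e,0)=e,\qquad\partial_pG(x,0,0)=c(x).
\]
\end{lemma}

\begin{proof}
Put $h(x,t)=\Gamma_t(f(x))$.
The fields $\partial_{t_k}\Gamma_t\circ\Gamma_t^{-1}-V_k$ and $(\Gamma_t)_*V_k-V_k$ belong to $\fv$ and vanish for $t=0$.
By the last assertion of Lemma \ref{lemma:slices} and Theorem B, there are holomorphic $N\times N$ matrices $M_1,M_2$ near $C\times\{0\}$ such that
\[
\partial_th=M_1V(h),\qquad\der\Gamma_t(V(f))=M_2V(h),\qquad M_1(x,0)=M_2(x,0)=I.
\]
Theorem B also gives a holomorphic matrix $w$ with $\partial_pF=wV(F)$.
The matrix $r(x)=c(x)-w(x,0,0)$ satisfies $rV(f)=0$.
Applying $\der\Gamma_t$, we get $rM_2V(h)=0$.

For small $e$ and $p$, solve the equation
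\[
t'(\theta)=p\,\bigl(w(x,e,\theta p)+r(x)M_2(x,t(\theta))\bigr)M_1(x,t(\theta))^{-1},\qquad t(0)=e,
\]
on $0\leq\theta\leq1$, and put $G(x,e,p)=t(1)$.
Then $G$ is holomorphic, $G(x,e,0)=e$, and $\partial_pG(x,0,0)=w(x,0,0)+r(x)=c(x)$.
The two curves $\theta\mapsto h(x,t(\theta))$ and $\theta\mapsto F(x,e,\theta p)$ start at $\Gamma_e(f(x))$, and both solve $y'=p\,w(x,e,\theta p)V(y)$.
Hence they coincide.
\end{proof}

The lemma also applies to a map $F(x,p)$ which is leafwise along the variables $p$ and satisfies $F(x,0)=f(x)$.
Indeed, we apply it to $\Gamma_e(F(x,p))$ and then set $e=0$.

In the next two lemmas, $S$ is a closed complex submanifold of $\C^m$, and $W$ is a holomorphic fiber bundle with fiber $Y$ over an open subset of $S\times\C$.
We write $x=(z,s)$ for points of $S\times\C$.
A holomorphic section of $W$ is \emph{admissible} if it is leafwise along $\partial_s$.
Admissible sections persist when their initial values are perturbed.

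\begin{lemma}
\label{lemma:stability}
Let $K$ be the intersection of $S$ with a compact convex set, and let $\sigma$ be an admissible section near $K\times\cD$.
Given $\varepsilon>0$, there is $\varepsilon'>0$ with the following property.
Every holomorphic section $\tau$ of $W|_{s=0}$ near $K$ which is $\varepsilon'$-close to $\sigma(\cdot,0)$ on $K$ equals $\sigma'(\cdot,0)$ for an admissible section $\sigma'$ near $K\times\cD$ which is $\varepsilon$-close to $\sigma$ on $K\times\cD$.
If $\tau$ and $\sigma(\cdot,0)$ have the same $d$-jet at $z_0\in K$, then so do $\sigma'(\cdot,s)$ and $\sigma(\cdot,s)$ for all $s\in\cD$.
\end{lemma}

\begin{proof}
Restrict $\sigma$ to a Stein neighborhood of $K\times\cD$.
By (F3), its graph is a closed submanifold of a Stein open set $\Omega\subset W$.
Near a point of the graph, write $\partial_s\sigma=uV(\sigma)$ in a trivialization.
The field $\partial_s+u(x)V(y)$ is then tangent to the graph.
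Away from the graph, take the field $\partial_s$ of any trivialization.
These local fields differ by sections of the coherent sheaf of those fields in $\cF_W$ which vanish along the graph.
By Theorem B we can correct them to a holomorphic field $H$ on $\Omega$ which is tangent to the graph and equals $\partial_s$ modulo $\cF_W$ in each trivialization.

The flow $\varphi$ of $H$ satisfies $\varphi_s(\sigma(z,0))=\sigma(z,s)$.
It is therefore defined and holomorphic for $s$ near $\cD$ and for initial points near $\sigma(K\times\{0\})$.
The section $\sigma'(z,s)=\varphi_s(\tau(z))$ has all the required properties.
\end{proof}

The following extension across a cap is the main step.

\begin{lemma}
\label{lemma:bump}
Let $Q\subset\C^m$ be a compact convex set and $\ell$ a real affine function on $\C^m$.
Put $L=S\cap Q$, $L_-=L\cap\{\ell\leq0\}$ and $L_+=L\cap\{\ell\geq0\}$.
Assume that $W$ is defined near $L\times\cD$ and is trivial near $L_+\times\cD$.
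Let $\sigma_0$ be a holomorphic section of $W|_{s=0}$ near $L$, and let $\sigma$ be an admissible section near $L_-\times\cD$ with $\sigma(\cdot,0)=\sigma_0$ near $L_-$.

Then $\sigma$ can be approximated uniformly on $L_-\times\cD$ by admissible sections $\sigma'$ near $L\times\cD$ with $\sigma'(\cdot,0)=\sigma_0$.
Given $z_0\in L\cap\{\ell<0\}$ and $d\geq0$, we can arrange that $\sigma'(\cdot,s)$ and $\sigma(\cdot,s)$ have the same $d$-jet at $z_0$ for all $s\in\cD$.
\end{lemma}

\begin{proof}
Take $\eta>0$, $R>1$, and a smoothly bounded strongly convex open neighborhood $Q'$ of $Q$ whose boundary is transverse to $S$.
Put
\begin{align*}
X_\pm&=(S\cap Q'\cap\{\pm\ell>-\eta\})\times R\Delta,&X_0&=X_-\cap X_+,\\
C_\pm&=(S\cap\overline{Q'}\cap\{\pm\ell\geq-\eta\})\times R\cD,&C_0&=C_-\cap C_+.
\end{align*}
The compact sets $C_\pm$ and $C_0$ are $\cO(S\times\C)$-convex.
We choose $Q'$ so close to $Q$, and $\eta$ and $R-1$ so small, that the following hold:
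$\sigma_0$ is defined near $S\cap\overline{Q'}$;
$\sigma$ is admissible and extends $\sigma_0$ near $C_-$;
$W$ is trivial near $C_+$;
and $\ell(z_0)<-\eta$.
We fix a trivialization near $C_+$ and regard sections there as maps to $Y$.

If $X_0=\emptyset$, we take $\sigma'=\sigma$ on $X_-$ and $\sigma'(z,s)=\sigma_0(z)$ on $X_+$.
Assume from now on that $X_0\neq\emptyset$, and fix a generating system $(V,\Gamma)$ near $\sigma(C_0)$.

Let $H^\infty(X)$ denote the Banach space of bounded holomorphic maps $X\to\C^N$.
There are bounded linear operators
\[
A_\pm:H^\infty(X_0)\to H^\infty(X_\pm),\qquad A_-v-A_+v=v\ \text{ on }X_0.
\]
Indeed, let $\chi$ be a smooth function of $\ell$ which equals $0$ for $\ell\leq-\eta/2$ and $1$ for $\ell\geq\eta/2$, and let $P$ be the operator of (F4) on $S\cap Q'$.
For each fixed $s$, put $A_-v=\chi v-P(v\bar\partial\chi)$ and $A_+v=(\chi-1)v-P(v\bar\partial\chi)$, with products extended by zero.
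Since $P$ is bounded and linear, holomorphic dependence on $s$ is preserved.

\smallskip
\emph{Step 1: a spray over $C_-$.}
By (F3) and Theorem A, there are sections $\Theta=(\Theta_1,\ldots,\Theta_J)$ of $\cF_W$ which generate it near $\sigma(C_-)$.
Let $\varphi^i$ be the local flow of $\Theta_i$, and put
\[
\Sigma(x,\tau)=\varphi^1_{\tau_1}\circ\cdots\circ\varphi^J_{\tau_J}(\sigma(x))
\]
near $C_-\times\{0\}$.
Each flow is leafwise along its time variable.
Apply Lemma \ref{lemma:normal} to the flow, with $C$ a single point of $W$.
It shows that, locally and for small time, $\varphi^i$ moves the $Y$-component by automorphisms which depend holomorphically on the initial point and on the time.
By Lemma \ref{lemma:invariance}, $\Sigma$ is therefore leafwise along $\partial_s$ and all $\partial_{\tau_i}$ near $C_-\times\{0\}$.

Near $C_0$, both $V(\sigma)$ and $\Theta(\sigma)$ generate $\cF_\sigma$.
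Theorem B gives holomorphic matrices $c_1,c_2$ with $V(\sigma)=c_1\Theta(\sigma)$ and $\Theta(\sigma)=c_2V(\sigma)$.
Approximate $c_1$ on $C_0$ by a holomorphic matrix $\tilde c$ on $S\times\C$ whose $d$-jet vanishes along $\{z_0\}\times\C$.
For this, use the Oka--Weil theorem, and then multiply by a polynomial in $z$ which is close to $1$ on $C_0$ and has vanishing $d$-jet at $z_0$.
Such a polynomial exists by Runge's theorem in one variable, since $\ell(z_0)<-\eta$.
Put
\[
\Phi(x,t)=\Sigma(x,t\,\tilde c(x)),\qquad c=I+(\tilde c-c_1)c_2.
\]
Then $\partial_t\Phi(x,0)=c(x)V(\sigma(x))$ near $C_0$.
We fix $\tilde c$ so that
\begin{equation}
\label{equation:small}
\|A_-\|\sup_{C_0}\|c-I\|<1.
\end{equation}
By Lemma \ref{lemma:normal}, there is a holomorphic map $\mu$ near $C_0\times\{0\}$ with
\begin{equation}
\label{equation:mu}
\Phi(x,t)=\Gamma_{\mu(x,t)}(\sigma(x)),\qquad\mu(x,t)=t\,c(x)+O(|t|^2).
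\end{equation}

\smallskip
\emph{Step 2: an approximation over $C_+$.}
Since $\sigma$ is admissible, Theorem B gives a holomorphic row $u$ near $C_0$ with $\partial_s\sigma=uV(\sigma)$.
The map $\Gamma_t\Gamma_e(\sigma(z,s-q))$ is leafwise along the variables $p=(t,q)\in\C^N\times\C$ by Lemma \ref{lemma:invariance}.
Lemma \ref{lemma:normal} gives a holomorphic map $G$ near $C_0\times\{0\}$ such that
\begin{gather}
\Gamma_t\Gamma_e(\sigma(z,s-q))=\Gamma_{G(x,e,t,q)}(\sigma(x)),\label{equation:G}\\
G(x,e,t,q)=e+t-q\,u(x)+O\bigl((|t|+|q|)(|e|+|t|+|q|)\bigr),\label{equation:expansion}
\end{gather}
uniformly for $x\in C_0$.

Let $0<\kappa\leq1$, and choose a holomorphic row $\tilde u$ on $S\times\C$ with $|\tilde u-u|\leq\kappa$ on $C_0$.
For an integer $n$ and $x=(z,s)$, put $x_j=(z,js/n)$ and define
\[
y_0(x)=\sigma_0(z),\qquad y_j(x)=\Gamma_{(s/n)\tilde u(x_j)}(y_{j-1}(x))\quad(1\leq j\leq n).
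\]
The function $\tilde u$ may be large on $C_+$.
However, each $\Gamma_t$ is defined on the whole of $Y$, so these maps are holomorphic near $C_+$ as soon as $n$ is large in terms of $\tilde u$.
The map $y_n$ is admissible by Lemma \ref{lemma:invariance}, and $y_n(\cdot,0)=\sigma_0$.

If $x\in X_0$, then $x_j\in X_0$.
By \eqref{equation:G} and induction, $y_j(x)=\Gamma_{e_j(x)}(\sigma(x_j))$, where
\[
e_0=0,\qquad e_j=G\bigl(x_j,\,e_{j-1},\,(s/n)\tilde u(x_j),\,s/n\bigr),
\]
as long as the arguments stay in the domain of $G$.
On $C_0$ we have $|\tilde u|\leq\sup_{C_0}|u|+1$.
Hence \eqref{equation:expansion} gives a constant $b_0$, independent of $\kappa$, $\tilde u$ and $n$, such that
\[
|e_j|\leq\Bigl(1+\frac{b_0}{n}\Bigr)|e_{j-1}|+\frac{b_0}{n}\Bigl(\kappa+\frac1n\Bigr).
\]
Thus $|e_j|\leq b_0\exp(b_0)(\kappa+1/n)$.
When $\kappa+1/n$ is small, this bound keeps the arguments in the domain of $G$ for all $j\leq n$.
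The maps $e_j$ are holomorphic on $X_0$ and vanish for $s=0$.
By the Schwarz lemma we obtain
\begin{equation}
\label{equation:error}
y_n(x)=\Gamma_{s\,e(x)}(\sigma(x))\quad(x\in X_0),
\end{equation}
where the norm of $e\in H^\infty(X_0)$ can be made arbitrarily small by choosing first $\kappa$ and then $n$.

\smallskip
\emph{Step 3: gluing.}
For small $a_\pm\in H^\infty(X_\pm)$, consider the sections
\[
\sigma_-(x)=\Phi(x,s\,a_-(x))\ \text{ on }X_-,\qquad\sigma_+(x)=\Gamma_{s\,a_+(x)}(y_n(x))\ \text{ on }X_+.
\]
The first is admissible by Step 1 and the chain rule, and the second by Lemma \ref{lemma:invariance}.
Both equal $\sigma_0$ for $s=0$.
By \eqref{equation:mu}, \eqref{equation:G} and \eqref{equation:error}, they agree on $X_0$ if
\[
\mu(x,sa_-)=G(x,se,sa_+,0).
\]
Regard $a_\pm$ and $e$ for a moment as independent variables in $\C^N$.
Both sides vanish for $s=0$, so they equal $s\tilde\mu(x,a_-)$ and $s\widetilde G(x,e,a_+)$, where $\tilde\mu$ and $\widetilde G$ are holomorphic near $C_0\times\{0\}$ and
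\[
\tilde\mu=a_-c(x)+O(|a_-|^2),\qquad\widetilde G=e+a_++O(|e|^2+|a_+|^2).
\]
Define a holomorphic map from a neighborhood of the origin in $H^\infty(X_0)^2$ to $H^\infty(X_0)$ by
\[
\Psi(e,v)=\tilde\mu(\cdot,A_-v)-\widetilde G(\cdot,e,A_+v).
\]
It does not depend on $\tilde u$ or $n$.
We have $\Psi(0,0)=0$, and the derivative of $\Psi$ in $v$ at the origin is $v\mapsto v+(A_-v)(c-I)$.
This operator is invertible by \eqref{equation:small}.
By the implicit function theorem, $\Psi(e,v)=0$ has a solution $v$ for every small $e$, and $v\to0$ as $e\to0$.

With $a_\pm=A_\pm v$, the sections $\sigma_\pm$ define an admissible section $\sigma'$ on the neighborhood $X_-\cup X_+$ of $L\times\cD$.
It tends to $\sigma$ on $L_-\times\cD$ as $e\to0$.
The jet condition holds by the choice of $\tilde c$.
\end{proof}

To use this lemma repeatedly, we cut convex sets by small caps.

\begin{lemma}
\label{lemma:cuts}
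Let $Q_*\subset Q$ be nonempty compact convex sets in $\C^m$, let $O$ be a neighborhood of $Q_*$, and let $\delta>0$.
Then there are real affine functions $\ell_1,\ldots,\ell_k$, negative on $Q_*$, with the following property.
The sets $Q_0=Q$ and $Q_i=Q_{i-1}\cap\{\ell_i\leq0\}$ satisfy $Q_k\subset O$, and each cap $Q_{i-1}\cap\{\ell_i\geq0\}$ has diameter less than $\delta$.
\end{lemma}

\begin{proof}
Call a set \emph{accessible} if it arises from $Q$ by finitely many cuts with such functions and such caps.
Performing two sequences of cuts in succession shows that the intersection of two accessible sets is accessible.
Let $Q_\infty\supset Q_*$ be the intersection of all accessible sets.
By compactness, it suffices to show that $Q_\infty=Q_*$.

Suppose not.
A compact convex set is the closed convex hull of its exposed points, so $Q_\infty$ has an exposed point $q\notin Q_*$.
Thus there is a real affine function $\ell$ such that $\ell(q)>0$, $\ell<0$ on $Q_*$, and $Q_\infty\cap\{\ell\geq0\}$ lies in the open ball of radius $\delta/3$ about $q$.
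By compactness, the last property also holds for some accessible set in place of $Q_\infty$.
Cutting that set by $\ell$ gives an accessible set which omits $q$, a contradiction.
\end{proof}

Now let $E$, $S$, $g$ and $f_0$ be as in Theorem \ref{theorem:lifting}.
A \emph{leafwise lift} over an open set $O\subset S$ is a continuous map $f:O\times[0,1]\to E$ with $f(\cdot,0)=f_0|_O$ and the following property.
For some subdivision $0=s_0<\cdots<s_k=1$, each restriction of $f$ to $O\times[s_j,s_{j+1}]$ extends to a neighborhood in $S\times\C$ as a holomorphic lift of $g$ which is leafwise along $\partial_s$.

\begin{lemma}
\label{lemma:Runge}
Let $K\subset L$ be compact sets in $S$, where $K$ is $\cO(S)$-convex, and let $z_0\in K$ and $d\geq0$.
Every leafwise lift $f$ over a neighborhood $O$ of $K$ can be approximated uniformly on $K\times[0,1]$ by leafwise lifts $f'$ over neighborhoods of $L$ such that $f'(\cdot,s)$ and $f(\cdot,s)$ have the same $d$-jet at $z_0$ for all $s$.
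\end{lemma}

\begin{proof}
Embed $S$ properly in a Euclidean space and take a closed ball $Q^\circ$ containing $K$.
Since $K$ is $\cO(S)$-convex, there are $h_1,\ldots,h_l\in\cO(S)$ such that $\max_i|h_i|\leq1$ on $K$ and $\max_i|h_i|>1$ on the compact set $(S\cap Q^\circ)\setminus O$.
Add these functions to the embedding.
Then $Q_*=Q^\circ\times\cD^{\,l}$ satisfies $K\subset S\cap Q_*\subset O$.
After enlarging $K$ and $L$, we may therefore assume that $K=S\cap Q_*$ and $L=S\cap Q$ for compact convex sets $Q_*\subset Q$.

Let $W_j$ be the pullback of $E$ by the map $(z,s)\mapsto g(z,s_j+(s_{j+1}-s_j)s)$.
By compactness, we can refine the subdivision and choose $\delta>0$ so that for each $j$:
\begin{enumerate}[(a)]
\item $W_j$ is defined near $L\times\cD$;
\item $W_j$ is trivial near $Z\times\cD$ for every compact $Z\subset L$ of diameter less than $\delta$;
\item the $j$-th piece of $f$ defines an admissible section $\sigma_j$ of $W_j$ near $K\times\cD$.
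\end{enumerate}

Let $\varepsilon=\varepsilon_k>0$ be given.
Going backwards, choose $\varepsilon_j\leq\varepsilon_{j+1}$ as the number $\varepsilon'$ which Lemma \ref{lemma:stability} assigns to $\sigma_j$ and $\varepsilon_{j+1}/2$.
We now construct $f'$ forwards, starting with $f'(\cdot,0)=f_0$.

Suppose that $f'(\cdot,s_j)$ is holomorphic near $L$, is $\varepsilon_j$-close to $f(\cdot,s_j)$ on $K$, and has the same $d$-jet at $z_0$.
Lemma \ref{lemma:stability} extends it to an admissible section of $W_j$ near $K\times\cD$ which is $\varepsilon_{j+1}/2$-close to $\sigma_j$.
By Lemma \ref{lemma:cuts}, finitely many cuts by caps of diameter less than $\delta$ lead from $Q$ to a convex set whose intersection with $S$ lies in the region where this section is defined.
Undo these cuts one at a time, using (b) and Lemma \ref{lemma:bump} with $\sigma_0=f'(\cdot,s_j)$.
We obtain an admissible section of $W_j$ near $L\times\cD$ which has the initial value $f'(\cdot,s_j)$, is $\varepsilon_{j+1}$-close to $\sigma_j$ on $K\times\cD$, and has the required jets.
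Its restriction to $0\leq s\leq1$ defines $f'$ on $[s_j,s_{j+1}]$ and completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:lifting}]
If $K$ and $(\pi,\rho)$ are given, then $(g(z,s),\rho(f_0(z)))$ is a leafwise lift over a neighborhood of $K$, because its $Y$-component does not depend on $s$.
Otherwise, let $K=\{z_0\}$ be any point.
Cover the path $g(z_0,\cdot)$ by finitely many trivializations and keep the $Y$-component constant in each of them.
This again gives a leafwise lift over a neighborhood of $K$.

Exhaust $S$ by compact $\cO(S)$-convex sets $K=K_0\subset K_1\subset\cdots$, each in the interior of the next.
Apply Lemma \ref{lemma:Runge} successively to the pairs $K_\nu\subset K_{\nu+1}$, with errors less than $2^{-\nu-1}\varepsilon$.
The resulting lifts converge uniformly on compact subsets of $S\times[0,1]$.
The limit is a homotopy of holomorphic lifts which starts at $f_0$.
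It is $\varepsilon$-close on $K\times[0,1]$ to the lift we began with, and it has the same $d$-jets at $z_0$.
\end{proof}

Over convex domains, we can now pass freely between maps to $E$ and pairs of maps to $B$ and $Y$.

\begin{lemma}
\label{lemma:convex}
Let $(\pi,\rho)$ be a trivialization of $E$ over $U\subset B$.
Let $D\subset\C^m$ be a convex domain, $K\subset D$ a compact convex set, $z_0\in K$ and $d\geq0$.
\begin{enumerate}
\item If $f:D\to E$ is holomorphic and $\pi(f(K))\subset U$, then $\rho\circ f$ can be approximated on $K$ by holomorphic maps $h:D\to Y$ with the same $d$-jet at $z_0$.
\item If $\beta:D\to B$ and $h:D\to Y$ are holomorphic and $\beta(K)\subset U$, then $\beta$ has a holomorphic lift $f:D\to E$ such that $\rho\circ f$ approximates $h$ on $K$ and has the same $d$-jet at $z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Theorem \ref{theorem:lifting} to $f_0=f$ and $g(z,s)=\pi(f(z_0+(1-s)(z-z_0)))$.
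The map $g$ is holomorphic near $D\times[0,1]$ and sends $K\times[0,1]$ into $U$.
Since $f_1$ takes its values in the single fiber over $\pi(f(z_0))\in U$, we can put $h=\rho\circ f_1$.

For (2), apply the theorem to $f_0=(\pi,\rho)^{-1}(\beta(z_0),h)$ and $g(z,s)=\beta(z_0+s(z-z_0))$, and put $f=f_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
If $B$ and $Y$ are Oka, then $E$ is Oka by \cite[Theorem 5.6.5]{Forstneric2017}.
Conversely, assume that $E$ is Oka, and let $K\subset\C^m$ be a compact convex set.

Let $h_0$ be a holomorphic map to $Y$ defined near $K$.
Fix a trivialization $(\pi,\rho)$ over a neighborhood $U$ of some point $b\in B$.
Since $E$ is Oka, we can approximate $(\pi,\rho)^{-1}(b,h_0)$ on $K$ by an entire map $f:\C^m\to E$.
Then $\pi(f(K))\subset U$, and $\rho\circ f$ is close to $h_0$ on $K$.
By Lemma \ref{lemma:convex} (1) with $D=\C^m$, the map $\rho\circ f$ is in turn approximated on $K$ by entire maps $\C^m\to Y$.
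Hence $Y$ is Oka.

Next, let $\beta$ be a holomorphic map to $B$ on a convex open neighborhood $D$ of $K$.
Apply Lemma \ref{lemma:convex} (2) to a constant map $h$ and to a one-point compact set.
This gives a holomorphic lift $D\to E$ of $\beta$.
Approximate the lift on $K$ by an entire map and compose with $\pi$.
Hence $B$ is Oka.
\end{proof}

\section{Proofs of the Corollaries}
\label{section:corollaries}

We use Lemma \ref{lemma:convex} with $K=\{z_0\}$.
In this case it says that a jet of a map into $E$ at $z_0$ is realized by a holomorphic map $D\to E$ if and only if its two components are realized by holomorphic maps $D\to B$ and $D\to Y$.

\begin{proof}[Proof of Corollary \ref{corollary:section}]
Let $x$ be a point of the total space, and choose a trivialization near $z_0=\pi(x)$.
Apply Lemma \ref{lemma:convex} (2) with $\beta=\id$, $h\equiv\rho(x)$ and $d=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:Kobayashi}]
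Take $D=\Delta$, $z_0=0$ and $d=1$.
For $\lambda>0$, the vector $v/\lambda$ is the derivative at $0$ of a holomorphic disc in $E$ if and only if $\der\pi(v)/\lambda$ and $\der\rho(v)/\lambda$ are such derivatives in $B$ and $Y$.
In each of the three manifolds, the set of possible $\lambda$ is a half-line, since discs can be rescaled.
Taking infima gives the formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:dominable}]
Let $f:\C^m\to E$ dominate $E$ at $x$.
Then $\pi\circ f$ dominates $B$ at $\pi(x)$.
Lemma \ref{lemma:convex} (1) gives an entire map to $Y$ with the $1$-jet of $\rho\circ f$ at $0$, and this map dominates $Y$ at $\rho(x)$.

Conversely, let $\beta:\C^k\to B$ and $h:\C^l\to Y$ dominate at $\pi(x)$ and $\rho(x)$.
Regard both as maps on $\C^k\times\C^l$.
Lemma \ref{lemma:convex} (2) gives an entire map to $E$ with the $1$-jet of $(\beta,h)$ at the origin, and this map dominates $E$ at $x$.
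\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:example}]
Rosay and Rudin constructed a closed discrete set $\{a_j\}_j\subset\C^2$ which meets the image of every holomorphic map $\C^2\to\C^2$ whose Jacobian does not vanish identically \cite[Theorem 4.5]{RR1988}.
Its complement is therefore not Oka.
After a translation we may assume that all $a_j\neq0$.
Choose unit vectors $v_j$ orthogonal to $a_j$, and put
\[
\Lambda_j=\{(t,a_j+tv_j):t\in\C\}\subset\C\times\C^2.
\]
We can make these lines disjoint.
Indeed, if $\Lambda_j$ meets $\Lambda_k$, then $a_j-a_k$ is a multiple of $v_k-v_j$.
This is impossible when $a_j$ and $a_k$ are linearly dependent.
Otherwise it holds for at most one choice of the phase of $v_j$, once $v_k$ is fixed.
So we choose the phases inductively.

On $\Lambda_j$ we have $|z|^2=|a_j|^2+|t|^2$.
Hence $A=\bigcup_j\Lambda_j$ is a closed complex curve contained in $\{|t|\leq|z|\}$.
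Its closure in $\mathbb P^3$ omits the point at infinity of the $t$-axis, so $A$ is tame.
The complement of a tame subvariety of codimension at least two is Oka \cite[Theorem 1.6]{FP2002}.
Thus $E=\C^3\setminus A$ is Oka, while the fiber of $(t,z)\mapsto t$ over $0$ is not.

Finally, take a bounded smooth map $w:\C^3\to\C^2$ which equals $v_j$ on $\Lambda_j$ for each $j$.
The solutions of $z'(\theta)=t\,w(\theta t,z(\theta))$ exist for $0\leq\theta\leq1$ and carry $a_j$ to $a_j+tv_j$.
They define a smooth trivialization of $E\to\C$.
\end{proof}

\end{document}
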